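\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
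\newcommand{\one}{\mathbf{1}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[A determinantal restriction formula]{A determinantal restriction formula for skew-symmetrizable cluster algebras from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be the skew-symmetrizable cluster algebra of an unpunctured surface with an orientation-preserving involution. For involutions with one fixed point, Ciliberti expressed the so-called nice cluster variables of $\cA$ through a skew-symmetric cluster algebra of the same rank. We prove a determinantal formula which does this for all cluster variables, any number of fixed points and every invariant triangulation. We then ask when the cluster variables of a skew-symmetric matrix $B$ generate the cluster algebra of $DB$, with $D$ diagonal. This holds for all acyclic $B$ and fails in general. For orbifolds with boundary and orbifold points of weight $2$, it holds exactly when no initial pending arc ends at a puncture. Finally, we define a Caldero--Chapoton map on all orthogonal modules over the associated symmetric algebra, and show that it yields every non-initial cluster variable of $\cA$.
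\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, is generated by \emph{cluster variables}, which are produced from an initial seed by mutation. With principal coefficients, each cluster variable is encoded by its \emph{$F$-polynomial} and its \emph{$\bg$-vector}, and these determine it for every other choice of coefficients \cite{FZ4}. For the skew-symmetric algebra $\cA_\bullet(T)$ of a triangulated surface, the cluster variables are indexed by arcs \cite{FST} and can be computed from snake graphs \cite{MSW11}. Felikson, Shapiro and Tumarkin \cite{FeST} obtain skew-symmetrizable algebras by allowing orbifold points.

In \cite{Cil}, Ciliberti considers an unpunctured surface with an orientation-preserving involution $\varsigma$ and an invariant triangulation $\tilde T$ having a single invariant arc. The resulting algebra $\cA^\varsigma_\bullet(\tilde T)$ has exchange matrix $DB(T)$, where $D=\diag(1,\dots,1,2)$ and $T$ triangulates a \emph{collapsed surface}. Its cluster variables $x_{[\gamma]}$ are indexed by non-crossing $\varsigma$-orbits, and each orbit restricts to arcs $\gamma_1,\dots,\gamma_k$ of the collapsed surface. The main theorem of \cite{Cil} treats the \emph{nice} orbits, for which $k\le 2$. It gives $F_{[\gamma]}=F_{\gamma_1}$ or $F_{[\gamma]}=F_{\gamma_1}F_{\gamma_2}-\by^{\bd}F_{\gamma_{12}}$, where $\gamma_{12}$ is the concatenation of $\gamma_1$ and $\gamma_2$. In a polygon every orbit is nice, and that case goes back to \cite{Cil1}. In general, however, $k$ is unbounded.

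\medskip

In this paper we remove the niceness assumption, and we allow any number of invariant arcs. The matrix $D$ now has an entry $2$ for each invariant arc. Let $\gamma_{ij}$ be the concatenation of $\gamma_i,\dots,\gamma_j$, which may cross itself.

\begin{teo*}[\ref{thm:det}]
For every non-crossing $\varsigma$-orbit $[\gamma]\not\subset\tilde T$,
\[
F_{[\gamma]}=\det\begin{pmatrix}
h_{11}&h_{12}&\cdots&h_{1k}\\
1&h_{22}&\cdots&h_{2k}\\
&\ddots&\ddots&\vdots\\
0&&1&h_{kk}
\end{pmatrix},
\qquad
\bg_{[\gamma]}=\sum_{t=1}^k\bigl(D\bg_{\gamma_t}+\bmm(\gamma_t)\bigr),
\]
where $h_{ij}=\sigma_{ij}\by^{\bd_{ij}}F_{\gamma_{ij}}$ with explicit $\sigma_{ij}\in\{0,\pm1\}$ and $\bd_{ij}\in\ZZ^n_{\ge0}$, and $\bmm$ counts endpoints at the collapsed points. The cluster variable $x_{[\gamma]}$ itself is a determinant of the same shape.
\end{teo*}

One would like a statement of this kind for every skew-symmetric $B$ and every positive diagonal $D$. We define a map $\Phi$ from the upper cluster algebra of $B$ to that of $DB$ which preserves $F$-polynomials. We then ask whether every cluster variable of $DB$ is a polynomial, over $\ZZ[\by^{\pm1}]$, in the images of the cluster variables of $B$. Our second result gives a complete answer for weight $2$ orbifolds with boundary.

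\begin{teo*}[\ref{thm:red} and \ref{thm:orb}]
The answer is positive if $B$ is acyclic, for every $D$. If $DB$ comes from a triangulated orbifold with non-empty boundary, possibly punctured, whose orbifold points have weight $2$, then the answer is positive if and only if no pending arc of the triangulation ends at a puncture.
\end{teo*}

In particular, self-crossing curves can always be eliminated from the first theorem. On the other hand, the answer can be negative already for $D=\diag(1,1,2)$.

\medskip

Ciliberti also attaches to non-crossing orbits orthogonal modules, in the sense of Derksen and Weyman \cite{DW}, over a symmetric quiver algebra. She gives a module-theoretic formula for the cluster variables of the nice ones. We define a Laurent polynomial $CC(N)$ for every orthogonal module $N$. It counts the submodules of the restriction of $N$ which are compatible with a generic orthogonal decomposition at the fixed vertices. This is our third result.

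\begin{teo*}[\ref{thm:cc}]
For every non-crossing $\varsigma$-orbit $[\gamma]\not\subset\tilde T$, the associated orthogonal module satisfies $CC(N_{[\gamma]})=x_{[\gamma]}$.
\end{teo*}

\medskip

Perfect matching formulas for arbitrary arcs on orbifolds are already known \cite{FeT,CT,Hua,BKKKY}, so we do not pursue the modified snake graphs of \cite{Cil}. Such an expansion is in fact our starting point. We handle it with the $2\times2$ matrix technique of \cite{FG,MW,KY}. The determinant of De Loera \cite{DL} is a different one, namely that of the biadjacency matrix of a snake graph. Reading \cite{Rea} also compares cluster algebras of equal rank, by maps which fix the initial cluster and change the coefficients, unlike $\Phi$. Our proof of generation adapts the covering pairs of Muller \cite{Mul}. Cluster characters for skew-symmetrizable matrices are constructed from other module categories in \cite{Dem,LM,Fei}. We borrow square-zero loops from \cite{LM,BV}, and the degeneration of an idempotent loop to a square-zero one from the theory of skew-gentle algebras \cite{GP}. Orbifold points of weight $\frac12$ are not treated here, and the first and third theorems are proved only in the absence of punctures.

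Section \ref{s1} sets up the restriction and proves the determinantal formula. Section \ref{s2} deals with arbitrary exchange matrices and with punctures. Section \ref{s3} is devoted to orthogonal modules.

\section{Cluster algebras from surfaces with a $\ZZ_2$-action}\label{s1}

\subsection{Generalized arcs and their expansions}

Let $T=\{\tau_1,\dots,\tau_n\}$ be a triangulation of a connected unpunctured surface $(\bS,\bM)$. The quiver $Q$ has an arrow $j\to i$ whenever $\tau_i$ follows $\tau_j$ counterclockwise in a triangle. The matrix $B=B(T)$ has entries $b_{ij}=\#\{j\to i\}-\#\{i\to j\}$. We write $\be_{\tau_i}=\be_i$ for the standard basis of $\ZZ^n$, and $\be_\beta=0$ for a boundary segment $\beta$. Put
\[
\one=\begin{pmatrix}1\\1\end{pmatrix},\quad
Y_i=\begin{pmatrix}1&0\\0&y_i\end{pmatrix},\quad
\sR=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\sL=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
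\sU=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
A \emph{generalized arc} is a non-trivial homotopy class of paths between marked points. Self-crossings are allowed.

\begin{definition}[Fence]
Let $\delta$ be a generalized arc which, in minimal position, crosses $\tau_{i_1},\dots,\tau_{i_N}$ in this order, with $N\ge1$. Between two consecutive crossings, $\delta$ \emph{turns right} or \emph{left} according to the side of $\delta$ on which the corner it cuts off lies. The \emph{fence} of $\delta$ has vertices $1,\dots,N$, labeled $i_1,\dots,i_N$. It has an arrow $t\to t+1$ for a right turn and $t\leftarrow t+1$ for a left turn. Setting $K_t=\sR$ or $\sL$ accordingly, we put
\[
W_\delta=Y_{i_1}K_1Y_{i_2}\cdots K_{N-1}Y_{i_N}.
\]
\end{definition}

Perfect matchings of the snake graph of $\delta$ correspond to successor-closed subsets $J$ of the fence \cite[Section 5]{MSW13}. The expansion formula of \cite[Section 4]{MSW11} therefore reads
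\begin{align}
F_\delta&=\sum_J\prod_{t\in J}y_{i_t}=\one^{\top}W_\delta\one,\label{eq:F}\\
\bg_\delta&=\be_\alpha+\be_\beta-\sum_{t=1}^N\be_{i_t}+\sum_{t\to t'}\be_{i_t}.\label{eq:g}
\end{align}
Here $\alpha$ is the side preceding $\tau_{i_1}$ counterclockwise in the first triangle, and $\beta$ is the side preceding $\tau_{i_N}$ in the last one. For an arc, these are the $F$-polynomial and the $\bg$-vector of the cluster variable $x_\delta$ of $\cA_\bullet(T)$. For other generalized arcs they serve, as usual, as definitions. If $\delta$ is in $T$ or is a boundary segment, then $F_\delta=1$ and $\bg_\delta=\be_\delta$.

\begin{definition}[Weight]
Lift $T$ to the universal cover of $\bS$. For a vertex $a$ of a triangle $\Delta$, let $\kappa(a,\Delta)$ be the sum of $\be_\tau$ over the edges $\tau$ at $a$ which, seen from $a$, lie to the right of the interior of $\Delta$. If a lift of $\delta$ leaves $a$ through $\Delta_0$ and reaches $b$ through $\Delta_N$, the \emph{weight} of $\delta$ is
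\begin{equation}\label{eq:w}
\bw(\delta)=\kappa(a,\Delta_0)+\be_{i_1}+\dots+\be_{i_N}+\kappa(b,\Delta_N).
\end{equation}
If $\delta$ is a side of a triangle $\Delta$, we put $\bw(\delta)=\kappa(a,\Delta)+\kappa(b,\Delta)$. This does not depend on the choice of $\Delta$.
\end{definition}

\subsection{Restriction of $\varsigma$-orbits}

Let $\varsigma$ be an orientation-preserving involution of a connected unpunctured surface $(\tilde\bS,\tilde\bM)$, and let $\tilde T$ be any $\varsigma$-invariant triangulation. The quotient $\cO=\tilde\bS/\varsigma$ is an orbifold, and we give all its orbifold points weight $2$. Index the arcs of $\tilde T/\varsigma$ by $1,\dots,n$. The invariant arcs of $\tilde T$ become \emph{pending arcs} $\pi_p$, $p\in\Omega$, each joining a marked point, its \emph{base point}, to an orbifold point. The other arcs are denoted by $\tau_i$, $i\notin\Omega$.

\begin{definition}[Collapsed surface]\label{def:cut}
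For $p\in\Omega$, let $\tau_p$ be the loop which closely encloses $\pi_p$. The \emph{collapsed surface} $(\bS,\bM)$ is obtained by cutting $\cO$ along all the $\pi_p$. The monogon bounded by $\tau_p$ becomes a triangle, called an \emph{ear}, with base $\tau_p$ and two boundary sides. Its \emph{tip} $\blacksquare_p$ is the former orbifold point. We put $T=\{\tau_1,\dots,\tau_n\}$.
\end{definition}

Let $D=\diag(d_i)$, with $d_i=2$ for $i\in\Omega$ and $d_i=1$ otherwise. Let $\cA^\varsigma_\bullet(\tilde T)$ be the cluster algebra with principal coefficients, exchange matrix $DB(T)$ and initial cluster $u_1,\dots,u_n$. This is the cluster algebra of $\cO$ \cite{FeST}. Its cluster variables $x_{[\gamma]}$ correspond to the arcs $\gamma$ of $\cO$, that is, to the non-crossing $\varsigma$-orbits $[\gamma]$. Such an arc has at most one endpoint at an orbifold point. For the admissible triangulations of \cite{Cil}, we have $\Omega=\{n\}$, and these are the surface and the algebra defined there.

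Let $[\gamma]\not\subset\tilde T$. Put $\gamma$ in minimal position, and orient it so that it starts at a marked point. Since $\gamma$ is simple, each of its segments in the monogon of $\pi_p$ either ends at the orbifold point, or crosses $\tau_p,\pi_p,\tau_p$ while turning around the base point.

\begin{definition}[Restriction]
Cut $\gamma$ at its $k-1$ crossings with pending arcs, and slide the new endpoints to the tips of the ears. The resulting list of pairwise compatible arcs of $(\bS,\bM)$ is the \emph{restriction} $\Res([\gamma])=(\gamma_1,\dots,\gamma_k)$. We put $\varepsilon_t=1$ if the base point lies to the right of $\gamma$ at the $t$-th crossing, and $\varepsilon_t=-1$ otherwise.
\end{definition}

For a generalized arc $\delta$, let $\bmm(\delta)=\sum_{p\in\Omega}m_p\be_p$, where $m_p$ is the number of ends of $\delta$ at $\blacksquare_p$. The \emph{fence of $\gamma$} is defined with respect to the arcs $\tau_i$ and $\pi_p$. It is obtained by joining the fences of $\gamma_t$ and $\gamma_{t+1}$ through a new vertex. The junction is $p\to\pi_p\to p$ if $\varepsilon_t=1$, and $p\leftarrow\pi_p\leftarrow p$ if $\varepsilon_t=-1$.

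\begin{proposition}\label{prop:unfold}
The polynomial $F_{[\gamma]}$ is given by \eqref{eq:F} for the fence of $\gamma$, with $y_{\pi_p}=1$. The vector $\bg_{[\gamma]}$ is given by \eqref{eq:g}, where $\tau_i$ counts as $D\be_i$ and $\pi_p$ counts as $\be_p$.
\end{proposition}

\begin{proof}
Regard the orbifold points as punctures. Then $\tau_p$ and $\pi_p$ form a self-folded triangle, which stands for two conjugate tagged arcs $p',p''$. The cluster algebra of this punctured surface is an unfolding of $\cA_\bullet^\varsigma(\tilde T)$ \cite{FeST}. Thus $x_{[\gamma]}$ is obtained from the variable of the plain arc $\gamma$ by setting $x_{p'}=x_{p''}=u_p$ and $y_{p'}=y_{p''}=y_p$. In the formula of \cite[Section 4]{MSW11}, the loop and the radius have edge weights $x_{p'}x_{p''}$ and $x_{p'}$, and height weights $y_{p''}$ and $y_{p'}/y_{p''}$. These specialize to $u_p^2$, $u_p$, $y_p$ and $1$.
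\end{proof}

\subsection{The determinantal formula}

The marked points of the universal cover of $\bS$ are cyclically ordered counterclockwise. Cut this cyclic order anywhere to obtain a total order. Put $s(a,b)=1$ if $a\le b$, and $s(a,b)=-1$ otherwise. Then
\begin{equation}\label{eq:s}
s(a,b)s(b,c)=s(a,c)\quad\text{for every counterclockwise triple }(a,b,c).
\end{equation}

\begin{definition}[Smoothings]
Lift $\gamma_1,\dots,\gamma_k$ successively, so that $\gamma_t$ runs from $a_{t-1}$ to $a_t$. For $i\le j$ with $a_{i-1}\ne a_j$, let $\gamma_{ij}$ be the generalized arc which lifts to a path from $a_{i-1}$ to $a_j$, and put
\[
\sigma_{ij}=\varepsilon_i\cdots\varepsilon_{j-1}\,s(a_{i-1},a_j)\prod_{t=i}^js(a_{t-1},a_t),
\qquad
\bd_{ij}=\frac12\Bigl(\sum_{t=i}^j\bw(\gamma_t)-\bw(\gamma_{ij})\Bigr).
\]
If $a_{i-1}=a_j$, we put $\sigma_{ij}=0$, and terms containing $\sigma_{ij}$ are read as zero.
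\end{definition}

Note that $\gamma_{ii}=\gamma_i$, $\sigma_{ii}=1$ and $\bd_{ii}=0$. Given $(h_{ij})_{1\le i\le j\le k}$, let $H(h_{ij})$ be the matrix with these entries on and above the diagonal, $1$ on the subdiagonal and $0$ elsewhere. Then
\begin{equation}\label{eq:hess}
\det H(h_{ij})=\sum_{0=t_0<\dots<t_r=k}(-1)^{k-r}\prod_{c=1}^rh_{t_{c-1}+1,\,t_c}.
\end{equation}
Finally, with $\hat y_j=y_j\prod_iu_i^{d_ib_{ij}}$, let
\[
X_\delta=\bu^{D\bg_\delta+\bmm(\delta)}F_\delta(\hat\by)=\bu^{\bmm(\delta)}\,x_\delta(u_1^{d_1},\dots,u_n^{d_n}).
\]

\begin{theorem}\label{thm:det}
Let $[\gamma]\not\subset\tilde T$ be a non-crossing $\varsigma$-orbit, with restriction $(\gamma_1,\dots,\gamma_k)$. Then $\bd_{ij}\in\ZZ_{\ge0}^n$ whenever $\sigma_{ij}\neq0$, and
\begin{itemize}
\item[(i)] $F_{[\gamma]}=\det H\bigl(\sigma_{ij}\by^{\bd_{ij}}F_{\gamma_{ij}}\bigr)$;
\item[(ii)] $\bg_{[\gamma]}=\sum_{t=1}^k\bigl(D\bg_{\gamma_t}+\bmm(\gamma_t)\bigr)$;
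\item[(iii)] $x_{[\gamma]}=\det H\bigl(\sigma_{ij}\by^{\bd_{ij}}X_{\gamma_{ij}}\bigr)$.
\end{itemize}
\end{theorem}

\begin{example}
Let $\cO$ be an annulus with one orbifold point and one marked point on each boundary component. Take $\Omega=\{4\}$, with $\pi_4$ based on the outer boundary, and let $Q$ have arrows $2\to4\to1\to2$, $2\to3$ and $1\to3$. Consider the arc $\gamma$ which spirals from the outer to the inner boundary with fence
\[
3\leftarrow1\leftarrow4\leftarrow\pi_4\leftarrow4\leftarrow2\to3\leftarrow1\leftarrow4\leftarrow\pi_4\leftarrow4 .
\]
It has $k=3$, so it is not nice, and further spiraling makes $k$ arbitrarily large. The fences of $\gamma_{12}$, $\gamma_{23}$ and $\gamma_{13}$ are
\[
3\leftarrow1\to2\to3\leftarrow1\leftarrow4,\qquad 4\leftarrow2\to3,\qquad 3\leftarrow1\to2\to3 .
\]
All $\sigma_{ij}$ equal $1$, and $\bd_{ij}=(j-i)\be_4$. Hence
\[
F_{[\gamma]}=F_{\gamma_1}F_{\gamma_2}F_{\gamma_3}-y_4F_{\gamma_{12}}F_{\gamma_3}-y_4F_{\gamma_1}F_{\gamma_{23}}+y_4^2F_{\gamma_{13}} .
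\]
At $y_1=y_2=y_3=1$ and $y_4=y$, this reads
\[
9+12y+12y^2+6y^3+2y^4=\det\begin{pmatrix}3+y&y(12+5y)&7y^2\\1&3+6y+2y^2&y(2+3y)\\0&1&1+y\end{pmatrix}.
\]
\end{example}

\begin{remark}
If $k=2$, then $\sigma_{12}=1$, because $\gamma$ does not cross itself. So for $\Omega=\{n\}$ and $k\le2$, parts (i) and (ii) give back the main theorem of \cite{Cil}.
\end{remark}

The proof needs two lemmas. The first evaluates matrix products along paths which may backtrack.

For a triangle $\Delta$ of the universal cover with vertices $a<b<c$, let $V_\Delta$ be the plane over $\mathbb{Q}(y_1^{1/2},\dots,y_n^{1/2})$ spanned by $v^\Delta_a,v^\Delta_b,v^\Delta_c$, subject to $v^\Delta_b=v^\Delta_a+v^\Delta_c$. Give it the alternating form with $\langle v^\Delta_a,v^\Delta_c\rangle=1$. For every counterclockwise listing $(a,b,c)$ of the vertices of $\Delta$, we then have
\begin{equation}\label{eq:tri}
\langle v^\Delta_a,v^\Delta_b\rangle=s(a,b),\qquad s(a,b)\,v^\Delta_b=v^\Delta_a+s(a,c)\,v^\Delta_c .
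\end{equation}
Suppose that one passes from $\Delta$ to $\Delta'$ across a lift of $\tau_i$, with endpoint $l$ on the left and $r$ on the right. We identify $V_\Delta$ with $V_{\Delta'}$ by
\begin{equation}\label{eq:glue}
v_l^{\Delta'}=y_i^{1/2}v_l^\Delta,\qquad v_r^{\Delta'}=y_i^{-1/2}v_r^\Delta .
\end{equation}
This preserves the forms, and the reverse passage gives the same identification. As the dual graph is a tree, all the $V_\Delta$ become a single plane. By \eqref{eq:glue}, the vector $v_a=\by^{-\kappa(a,\Delta)/2}v_a^\Delta$ does not depend on $\Delta$.

A \emph{walk} is a sequence of triangles $\Delta_0,\dots,\Delta_N$, $N\geq1$, in which consecutive terms are adjacent. It starts at the vertex $a$ of $\Delta_0$ opposite the first crossed edge, and ends at the vertex $b$ of $\Delta_N$ opposite the last one. Its matrix $W$ and its weight $\bw$ are defined as for generalized arcs, with $K_t=\sU$ when $\Delta_{t+1}=\Delta_{t-1}$. Let $l_t$ and $r_t$ be the left and right endpoints of the $t$-th crossed edge.

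\begin{lemma}\label{lem:walk}
For every walk,
\[
\one^\top W\one=s(a,r_1)s(r_1,r_2)\cdots s(r_N,b)\;\by^{\bw/2}\langle v_a,v_b\rangle .
\]
In particular, $F_\delta=s(a,b)\by^{\bw(\delta)/2}\langle v_a,v_b\rangle$ for every generalized arc $\delta$ which lifts to a path from $a$ to $b$.
\end{lemma}

\begin{proof}
For $\Delta=\Delta_{t-1}$ or $\Delta_t$, consider the row of two vectors
\[
\phi_t^\Delta=\bigl(v^\Delta_{r_t},\ s(r_t,l_t)v^\Delta_{l_t}\bigr).
\]
By \eqref{eq:glue}, $\phi_t^{\Delta_{t-1}}Y_{i_t}=y_{i_t}^{1/2}\phi_t^{\Delta_t}$.

Now let $\Delta=\Delta_t$, $l=l_t$ and $r=r_t$, and let $f$ be the third vertex of $\Delta$. The triple $(r,f,l)$ is counterclockwise. So \eqref{eq:s} and \eqref{eq:tri} give $\phi^\Delta_t\one=s(r,f)v^\Delta_f$ and
\begin{align*}
\phi^\Delta_t\sR&=\bigl(v^\Delta_r,\ s(r,f)v^\Delta_f\bigr),\\
\phi^\Delta_t\sL&=s(r,f)\bigl(v^\Delta_f,\ s(f,l)v^\Delta_l\bigr),\\
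\phi^\Delta_t\sU&=s(r,l)\bigl(v^\Delta_l,\ s(l,r)v^\Delta_r\bigr).
\end{align*}
In all three cases, $\phi^\Delta_tK_t=s(r_t,r_{t+1})\phi^\Delta_{t+1}$. Finally, $(a,r_1,l_1)$ is counterclockwise, so $\one^\top=s(a,r_1)\langle v_a^{\Delta_0},\phi_1^{\Delta_0}\rangle$. Multiplying out from left to right gives the first formula.

Along a generalized arc, the points $a,r_1,\dots,r_N,b$ move weakly counterclockwise from $a$ to $b$. Hence the product of the signs is $s(a,b)$. If $\delta$ is a side of a triangle, the second formula follows directly from \eqref{eq:tri}.
\end{proof}

\begin{lemma}\label{lem:eta}
There are vectors $\eta(a)\in\ZZ^n$, $a\in\bM$, with $\eta(\blacksquare_p)=-\be_p$, such that $2\bg_\delta+B\bw(\delta)=\eta(a)+\eta(b)$ for every generalized arc $\delta$ from $a$ to $b$.
\end{lemma}

\begin{proof}
Consider a corner $(a,\Delta)$ with right side $\alpha$, left side $\beta$ and opposite side $\tau$. Put $c(a,\Delta)=\be_\alpha+\be_\beta-\be_\tau$. Suppose that the next corner to the left, $(a,\Delta')$, has left side $\alpha'$ and opposite side $\tau'$. Then
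\[
B\be_\beta=\be_\alpha+\be_{\tau'}-\be_\tau-\be_{\alpha'}=c(a,\Delta)-c(a,\Delta').
\]
Hence $\eta(a)=c(a,\Delta)+B\kappa(a,\Delta)$ does not depend on $\Delta$, and $\eta(\blacksquare_p)=-\be_p$.

It remains to show that $2\bg_\delta+B\sum_t\be_{i_t}=c(a,\Delta_0)+c(b,\Delta_N)$. We distribute the left-hand side over the triangles met by $\delta$, sharing each term $-2\be_{i_t}$ equally between the two adjacent triangles. A triangle carrying an arrow $i\to j$ of the fence contributes $(\be_i-\be_j)+(\be_j-\be_i)=0$. An end triangle with sides $\alpha,\tau,\beta$ in counterclockwise order, where $\tau$ is crossed, contributes $(2\be_\alpha-\be_\tau)+(\be_\beta-\be_\alpha)$. This is its corner term. If $\delta$ is a side of $\Delta$, then $c(a,\Delta)+c(b,\Delta)=2\be_\delta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
(i) We have $\sR^2=\one\one^\top-\sU$ and $\sL^2=\one\one^\top+\sU$. So Proposition \ref{prop:unfold} gives
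\[
F_{[\gamma]}=\one^\top W_{\gamma_1}(\one\one^\top-\varepsilon_1\sU)W_{\gamma_2}\cdots(\one\one^\top-\varepsilon_{k-1}\sU)W_{\gamma_k}\one .
\]
Expanding and comparing with \eqref{eq:hess}, we get $F_{[\gamma]}=\det H(h_{ij})$, where
\[
h_{ij}=\varepsilon_i\cdots\varepsilon_{j-1}\,\one^\top W_{\gamma_i}\sU W_{\gamma_{i+1}}\cdots\sU W_{\gamma_j}\one .
\]
The matrix in the middle belongs to the walk which follows the lifts of $\gamma_i,\dots,\gamma_j$ and turns back in each intermediate ear. Since $\kappa$ vanishes at tips, the weight of this walk is $\sum_{t=i}^j\bw(\gamma_t)$.

When the walk turns back in the ear with tip $a_t$, the right endpoint changes from one end $r$ of the base to the other end $l$. By \eqref{eq:s}, $s(r,l)=s(r,a_t)s(a_t,l)$. So the sign in Lemma \ref{lem:walk} is the product of the signs of the pieces, and
\[
h_{ij}=\varepsilon_i\cdots\varepsilon_{j-1}\prod_{t=i}^j\Bigl(s(a_{t-1},a_t)\by^{\bw(\gamma_t)/2}\Bigr)\langle v_{a_{i-1}},v_{a_j}\rangle=\sigma_{ij}\by^{\bd_{ij}}F_{\gamma_{ij}} .
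\]
Here $h_{ij}$ is a polynomial and $F_{\gamma_{ij}}$ has constant term $1$. Hence $\bd_{ij}\in\ZZ^n_{\ge0}$ if $\sigma_{ij}\ne0$.

(ii) Compare Proposition \ref{prop:unfold} with $\sum_tD\bg_{\gamma_t}$. Each junction $p\to\pi_p\to p$ adds $-\be_p$ for its new vertex and $2\be_p+\be_p$ for its two arrows. This is $\be_p$ for each of the two ends it joins. An endpoint of $\gamma$ at an orbifold point has end term $\be_p$, whereas end terms at tips vanish in $\bS$. So the difference is $\sum_t\bmm(\gamma_t)$.

(iii) Let $\sigma_{ij}\neq0$, and put $\mathbf{z}=\sum_{t=i}^{j-1}\be_{p_t}$, where $a_t$ lifts $\blacksquare_{p_t}$. Lemma \ref{lem:eta} gives $B\bd_{ij}+\sum_{t=i}^j\bg_{\gamma_t}+\mathbf z=\bg_{\gamma_{ij}}$. Moreover, $\sum_{t=i}^j\bmm(\gamma_t)=\bmm(\gamma_{ij})+D\mathbf z$. Therefore
\[
h_{ij}(\hat\by)\prod_{t=i}^j\bu^{D\bg_{\gamma_t}+\bmm(\gamma_t)}=\sigma_{ij}\by^{\bd_{ij}}X_{\gamma_{ij}} .
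\]
Since $x_{[\gamma]}=\bu^{\bg_{[\gamma]}}F_{[\gamma]}(\hat\by)$, the claim follows from (i), (ii) and \eqref{eq:hess}.
\end{proof}

\section{Arbitrary exchange matrices and punctured orbifolds}\label{s2}

In this section, $B$ is any skew-symmetric integer matrix, $D=\diag(d_i)$ has positive integer entries, and $\Omega=\{i\mid d_i>1\}$. We write $\cA(B)\subset\cU(B)$ for the cluster algebra and the upper cluster algebra with principal coefficients over $\Lambda=\ZZ[\by^{\pm1}]$. The initial variables are $x_i$ for $B$ and $u_i$ for $DB$.

\subsection{The comparison map}

We use the following result of \cite[Sections 1 and 4]{BFZ}. If the extended exchange matrix of a seed has full rank, then its exchange binomials $P_i$ are pairwise coprime. Moreover, a Laurent polynomial lies in the upper cluster algebra if and only if
\begin{equation}\label{eq:bfz}
P_i^m\text{ divides its coefficient of }x_i^{-m},\text{ for all mutable $i$ and all }m>0 .
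\end{equation}

\begin{definition}[Comparison map]
Let $\psi$ be the substitution $x_i\mapsto u_i^{d_i}$. For a non-zero Laurent polynomial $f$, let $-\den_i(f)$ be the lowest exponent of $x_i$ in $f$, and put
\[
\Phi(f)=\psi(f)\prod_iu_i^{(d_i-1)\den_i(f)} .
\]
We denote by $\cR(B,D)$ the $\Lambda$-algebra generated by the $\Phi(x)$, for $x$ a cluster variable of $\cA(B)$.
\end{definition}

In the setting of Section \ref{s1}, $\Phi(x_\delta)=X_\delta$ for every arc $\delta\notin T$, by the description of denominators in \cite[Theorem 8.6]{FST}. Call a mutation sequence \emph{short} if it uses no index of $\Omega$, except possibly at its last step.

\begin{lemma}\label{lem:phi}
The map $\Phi$ sends $\cU(B)\setminus\{0\}$ into $\cU(DB)$. It sends the cluster variables of $\cA(B)$ reached by a short sequence to the corresponding cluster variables of $\cA(DB)$.
\end{lemma}

\begin{proof}
The substitution $\psi$ takes the initial exchange binomials of $B$ to those of $DB$. Up to a monomial, the image of the coefficient of $x_i^{-m}$ in $f$ is the coefficient of $u_i^{-m'}$ in $\Phi(f)$, where
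\[
m'=m-(d_i-1)(\den_i(f)-m)\le m .
\]
So \eqref{eq:bfz} is preserved.

Mutation at $j\notin\Omega$ commutes with multiplying the first $n$ rows of the extended exchange matrix by $D$. Hence, in every seed $t$ reached by such mutations, $\psi(x_{i;t})=u_{i;t}^{d_i}$, and $\psi$ matches the exchange binomials. For $p\in\Omega$, these mutations do not change the $x_p$-adic valuation, because no exchange binomial is divisible by $x_p$. Thus $\den_p(x_{i;t})=-\delta_{ip}$, and $\den_p(x'_{q;t})=\delta_{pq}$ for the variable obtained by mutating $t$ at $q\in\Omega$. It follows that $\Phi(x_{i;t})=u_{i;t}$ and $\Phi(x'_{q;t})=u'_{q;t}$.
\end{proof}

The next notion is a relative version of Muller's Banff algorithm \cite{Mul}. We write $B\setminus i$ for the matrix with row and column $i$ removed. It carries the set $\Omega\setminus\{i\}$.

\begin{definition}[Reducible matrix]
The pair $(B,\Omega)$ is \emph{reducible} if, after mutations outside $\Omega$, one of the following holds:
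\begin{itemize}
\item[(a)] $\Omega=\emptyset$ and $\cA(B)=\cU(B)$, the empty matrix being allowed;
\item[(b)] there is an isolated vertex $i$ such that $B\setminus i$ is reducible;
\item[(c)] there is a sink or source $i$, with a neighbor $j$, such that $B\setminus i$ and $B\setminus j$ are reducible.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:red}
If $(B,\Omega)$ is reducible, then $\cR(B,D)=\cA(DB)=\cU(DB)$. This algebra is generated by those of its cluster variables which are images of cluster variables of $\cA(B)$. In particular, this holds for every acyclic $B$ and every $D$.
\end{theorem}

\begin{proof}
Consider the seeds $\Sigma$ obtained from the initial seed of $\cA(DB)$ by mutating outside $\Omega$, freezing vertices and deleting isolated mutable vertices. Frozen variables are inverted. Since $C$-matrices are unimodular \cite{DWZ,NZ}, the coefficient columns of $\Sigma$ are part of a lattice basis. In particular, $\Sigma$ has full rank.

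Let $\cC(\Sigma)\subset\cU(\Sigma)$ be generated over the coefficient ring by the variables reached from $\Sigma$ by short sequences. It is unchanged by mutations outside $\Omega$. We show by induction on the rank that $\cC(\Sigma)=\cU(\Sigma)$ whenever the underlying pair is reducible.

In case (a), a monomial change of the frozen variables makes the coefficients principal, apart from frozen variables which occur in no exchange relation. By the separation formula \cite{FZ4}, this multiplies the cluster variables by units. So the claim follows from the hypothesis.

In case (b), let $\Sigma'$ be the seed with $i$ deleted, and let $f=\sum_mc_mu_i^{-m}\in\cU(\Sigma)$. The variable $u_i$ occurs in no exchange binomial, and $P_i$ is coprime to the other binomials. So \eqref{eq:bfz} gives $c_m\in\cU(\Sigma')$ for $m\le0$, and $c_m/P_i^m\in\cU(\Sigma')$ for $m>0$. Hence $f\in\cC(\Sigma')[u_i,u_i']\subset\cC(\Sigma)$.

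In case (c), one monomial of the exchange relation at $i$ is a unit, and the other is divisible by $u_j$. So $u_i$ and $u_j$ generate the unit ideal of $\cC(\Sigma)$. If $\Sigma_i$ is obtained by freezing $i$, then
\[
\cU(\Sigma)\subset\cU(\Sigma_i)=\cC(\Sigma_i)\subset\cC(\Sigma)[u_i^{-1}],
\]
and likewise for $j$. Thus, for $f\in\cU(\Sigma)$, both $u_i^mf$ and $u_j^mf$ lie in $\cC(\Sigma)$ for large $m$. It follows that $f\in\cC(\Sigma)$.

For the initial seed, Lemma \ref{lem:phi} places both $\cR(B,D)$ and $\cA(DB)$ between $\cC(\Sigma)$ and $\cU(DB)$. This proves the first two assertions. Acyclic matrices are reducible by induction, using (b) and (c).
\end{proof}

\subsection{Orbifolds with punctures}

Now let $\cO$ be a connected orbifold with non-empty boundary, possibly punctured, whose orbifold points all have weight $2$. Its cluster variables correspond to tagged arcs \cite{FeST}. After changing tags, we may assume that the initial triangulation is an ideal one. Definition \ref{def:cut} applies without change, and the exchange matrix is $DB$ with $B=B(T)$.

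\begin{theorem}\label{thm:orb}
If no pending arc of the initial triangulation ends at a puncture, then $\cR(B,D)=\cA(DB)=\cU(DB)$. Otherwise, some cluster variable of $\cA(DB)$ does not lie in $\cR(B,D)$.
\end{theorem}

\begin{example}
Take a monogon with one puncture and one orbifold point, joined by the pending arc. Then $D=\diag(1,1,2)$, and $B$ is given by the quiver $1\to3\to2\rightrightarrows1$. Here $\cA(DB)\not\subset\cR(B,D)$, although $B$ is mutation equivalent to an acyclic matrix.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:orb}]
Let $\bS^\circ$ be $\bS$ with its ears removed. Its tagged triangulations are connected by flips \cite{FST}, and these flips are the mutations outside $\Omega$. Call a boundary segment of $\bS$ \emph{ordinary} if it is not a side of an ear.

Assume that no pending arc ends at a puncture. Then every boundary component of $\bS$ contains an ordinary segment. We show by induction on $|\Omega|$ that this makes $(B,\Omega)$ reducible, so that Theorem \ref{thm:red} applies.

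If $\Omega=\emptyset$, then $\cA(B)=\cU(B)$. This is proved in \cite{Mul} when there are at least two boundary marked points, and in \cite{CLS} when there is one. For an unpunctured surface with one marked point, \cite{CLS} states the equality for trivial coefficients. In that case $B$ is invertible over $\mathbb Q$, so principal coefficients can be absorbed by rescaling the $x_i$ by fractional monomials in $\by$. The equality therefore holds after adjoining roots of the $y_i$, and it descends by projecting onto their integral powers.

If $\Omega\ne\emptyset$, choose $p\in\Omega$ such that $\tau_p$ is next to an ordinary segment $\beta$ on $\partial\bS^\circ$. If $\bS^\circ$ is a triangle or a once-punctured digon, then $B$ becomes acyclic after mutations outside $\Omega$. Otherwise, $\beta$ and $\tau_p$ bound a triangle together with an arc $\alpha$ of $\bS^\circ$ which does not cut out a once-punctured monogon. We mutate until $\alpha\in T$. Then $\alpha$ is the only neighbor of $p$, so $p$ is a sink or a source.

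The matrix $B\setminus p$ belongs to $\bS$ with the ear removed, where $\tau_p$ is an ordinary segment. The matrix $B\setminus\alpha$ consists of the isolated vertex $p$ and the matrix of the surface on the other side of $\alpha$, where $\alpha$ is an ordinary segment. Both are reducible, by induction and (b). So $B$ is reducible by (c).

\smallskip

Conversely, suppose that the set $\Omega_z$ of indices of pending arcs ending at some puncture $z$ is non-empty. In $\bS$, the puncture opens into a boundary component on which copies of $z$ alternate with the tips $\blacksquare_p$, $p\in\Omega_z$. We grade both cluster algebras, with $\deg y_i=0$.
\begin{itemize}
\item The degree of a tagged arc of $\cO$ is its number of plain ends at $z$ minus its number of notched ends at $z$.
\item The degree of a tagged arc of $\bS$ is its number of ends at copies of $z$ minus its number of ends at the $\blacksquare_p$, $p\in\Omega_z$.
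\end{itemize}
Boundary segments have degree $0$, so the Ptolemy and digon relations are homogeneous. The substitution $\psi$ preserves degrees. Hence
\[
\deg\Phi(x_\delta)=\deg x_\delta+\sum_{p\in\Omega_z}\den_p(x_\delta).
\]
By \cite[Definition 8.4 and Theorem 8.6]{FST}, for $\delta\ne\tau_p$ the number $\den_p(x_\delta)$ is the number of crossings of $\delta$ with $\tau_p$, minus a correction if $\tau_p$ is a loop. The correction counts the segments of $\delta$ which form a contractible triangle with the two ends of $\tau_p$. The crossings with $\tau_p$ correspond to the ends of $\delta$ at $\blacksquare_p$. So a correction occurs only if $\Omega_z=\{p\}$ and $\delta$ is the loop $\delta_0$ at $\blacksquare_p$ parallel to the new boundary component.

It follows that all generators of $\cR(B,D)$ have non-negative degree, except for $\zeta=\Phi(x_{\delta_0})$, which has degree $-1$. If $|\Omega_z|\ge2$, there is no exception. An arc from the boundary to $z$, notched at $z$, then gives a cluster variable outside $\cR(B,D)$.

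Let $\Omega_z=\{p\}$. Every element of degree $-1$ of $\cR(B,D)$ now lies in $\zeta\,\cU(DB)$. Choose a loop $\lambda$ in $\bS^\circ$, based on another boundary component, which bounds an unpunctured annulus with $\tau_p$. It is an arc or an ordinary segment. After mutations outside $\Omega$, this annulus is triangulated by two arcs, which we label $1$ and $2$. We use the variables of this seed, with $x_\lambda=u_\lambda=1$ if $\lambda$ is a boundary segment, and we set $\by=1$. Then
\[
x_{\delta_0}=\frac{(x_1+x_2)^2+x_px_\lambda}{x_1x_2x_p},\qquad u_pu_p'=u_1+u_2,\qquad
\zeta=u_p\,\frac{u_p'^{\,2}+u_\lambda}{u_1u_2}.
\]
Mutating at $p$ and then at $1$ gives the cluster variable $\xi=(u_p'^{\,2}+u_\lambda)/u_1$, of degree $-1$. Evaluate Laurent polynomials in the cluster containing $u_1,u_2,u_p'$ by sending $u_2$ to $-1$ and all other variables to $1$. Then $u_p\mapsto0$, so $\zeta\mapsto0$, while $\xi\mapsto2$. Hence $\xi\notin\zeta\,\cU(DB)$, and so $\xi\notin\cR(B,D)$.
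\end{proof}

\section{Symmetric algebras and a Caldero--Chapoton map}\label{s3}

We return to the setting of Section \ref{s1}. All modules are finite-dimensional over $\CC$.

\subsection{Orthogonal modules from $\varsigma$-orbits}

Let $A=\CC Q/I$ be the gentle algebra of $T$ \cite{ABCP}. Thus $I$ is generated by the paths of length two inside a triangle. An arc $\delta\notin T$ gives a string module $M(\delta)$, with basis the vertices of its fence. For an $A$-module $M$ with minimal injective presentation $0\to M\to\bigoplus I(i)^{a_i}\to\bigoplus I(i)^{b_i}$, put $\bg_M=(b_i-a_i)_i$. Then $\bg_{M(\delta)}=\bg_\delta$; see \cite{DWZ} and the account in \cite[Section 1]{LM}.

\begin{definition}[Symmetric algebra]
Let $\bar Q$ be obtained by gluing $Q$ to $Q^{\mathrm{op}}$ along the vertices in $\Omega$, and let $\varrho$ exchange the two halves. The algebra $\bar A$ is given by $\bar Q$ with the relations $I$ and $I^{\mathrm{op}}$. An \emph{orthogonal module} is an $\bar A$-module $N$ with a non-degenerate symmetric form which pairs $N_i$ with $N_{\varrho(i)}$, and for which $\varrho(a)$ acts as minus the adjoint of $a$, for each arrow $a$. Its restriction to $Q$ is denoted by $\Res(N)$.
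\end{definition}

For $\Omega=\{n\}$, this is the symmetric algebra of \cite{Cil}. In general $\bar A$ may be infinite-dimensional, which plays no role below. Up to isometry, an orthogonal module is the same as an $A$-module $M=\Res(N)$ with a non-degenerate symmetric form on each $M_p$, $p\in\Omega$.

Let $\Res([\gamma])=(\gamma_1,\dots,\gamma_k)$ and $M=\bigoplus_tM(\gamma_t)$. The space $M_p$ has a basis $v_1,\dots,v_{m}$ indexed by the ends of the $\gamma_t$ at $\blacksquare_p$. Let $\omega_i$ be the piece with end $i$, oriented away from that end. We number the ends so that $\omega_i$ starts to the right of $\omega_j$ when $i<j$, and we put $i'=m+1-i$.

Since $\gamma$ is simple, it joins the end $i$ to the end $i'$. For $i<i'$, the junction in its fence is
\begin{equation}\label{eq:junction}
i'\to\pi_p\to i .
\end{equation}
If $i=i'$, then this end is the endpoint of $\gamma$ at the orbifold point.

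\begin{definition}[Module of an orbit]
The orthogonal module $N_{[\gamma]}$ is given by $M$ and the forms $\langle v_i,v_j\rangle=\delta_{i'j}$.
\end{definition}

As an $\bar A$-module, $N_{[\gamma]}$ is a self-dual string module if $\gamma$ is pending, and the sum of a string module and its twisted dual otherwise. For nice orbits, it is the module used in \cite{Cil}.

\subsection{Cluster variables from orthogonal modules}

A \emph{balanced decomposition} $\theta$ of an $A$-module $M$ is a choice of decompositions $M_p=M_p^+\oplus M_p^-$, $p\in\Omega$, with $\dim M_p^-=\lfloor\frac12\dim M_p\rfloor$. We identify $\theta$ with the tuple of involutions having these eigenspaces, and put
\[
\Gr_\be(M,\theta)=\{U\subset M\text{ a submodule}\mid\mathbf{dim}\,U=\be,\ \theta U_p=U_p\text{ for all }p\in\Omega\}.
\]
If $M=\Res(N)$, the balanced decompositions with $M_p^+\perp M_p^-$ form a non-empty open subset of a product of Grassmannians. So the constructible function $\theta\mapsto\chi(\Gr_\be(M,\theta))$ has a generic value on them, which we denote by $\chi_\be(N)$.

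\begin{definition}[Caldero--Chapoton map]
For an orthogonal module $N$, let
\[
F_N=\sum_\be\chi_\be(N)\by^\be,\qquad
\bg_N=D\bg_{\Res(N)}+\sum_{p\in\Omega}(\dim N_p)\be_p,
\]
and $CC(N)=\bu^{\bg_N}F_N(\hat\by)$.
\end{definition}

\begin{theorem}\label{thm:cc}
For every non-crossing $\varsigma$-orbit $[\gamma]\not\subset\tilde T$, we have $CC(N_{[\gamma]})=x_{[\gamma]}$.
\end{theorem}

\begin{example}
Let $Q$ be $2\to1$, with $\Omega=\{2\}$, and let $\Res(N)$ be a surjection $\CC^2\to\CC$. Neither line of a generic orthogonal decomposition of $\CC^2$ is the kernel. So $F_N=1+y_1+2y_1y_2+y_1y_2^2$, an $F$-polynomial of type $B_2$.
\end{example}

The proof compares involutions with square-zero operators. Let $G=\prod_{p\in\Omega}GL(M_p)$. The balanced decompositions form a single $G$-conjugacy class. So do the tuples $\nu$ of square-zero operators of rank $\lfloor\frac12\dim M_p\rfloor$. For such a tuple, let $\Gr_\be(M,\nu)$ be the variety of pairs $(U,(W_p)_{p\in\Omega})$, where $U\subset M$ is a submodule of dimension vector $\be$ and the $W_p$ are subspaces with
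\[
\nu U_p\subset W_p\subset U_p\cap\im\nu .
\]

\begin{lemma}\label{lem:degen}
Let $M$ be any $A$-module. If $\theta$ and $\nu$ are generic in their $G$-conjugacy classes, then $\chi(\Gr_\be(M,\theta))=\chi(\Gr_\be(M,\nu))$.
\end{lemma}

\begin{proof}
Write $M_p=K_p\oplus K_p\oplus K_p'$ with $\dim K_p'\le1$. For $t\in\CC$, define $\beta\colon K_p\to M_p$ and $\alpha_t\colon M_p\to K_p$ by $\beta(a)=(a,0,0)$ and $\alpha_t(a,b,c)=ta+b$. Then $\beta$ is injective, $\alpha_t$ is surjective, and $\alpha_t\beta=t\cdot\mathrm{id}$. Let $Z_t$ be the variety of tuples $(U_p,W_p)_{p\in\Omega}$ with
\[
W_p\subset K_p,\qquad \beta W_p\subset U_p\subset\alpha_t^{-1}W_p,\qquad\dim U_p=e_p .
\]
For fixed dimensions of the $W_p$, this is a product of Grassmann bundles over Grassmannians. Hence the $Z_t$ form a smooth projective family over $\CC$. Let $f_t\colon Z_t\to X=\prod_p\Gr(e_p,M_p)$ be the projection.

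For $t\ne0$, we have $W_p=\alpha_tU_p$. So $f_t$ identifies $Z_t$ with the tuples of subspaces compatible with the balanced decomposition $\theta_t$ given by $\ker\alpha_t\oplus\im\beta$. For $t=0$, the conditions on $(U_p,\beta W_p)$ are those attached to $\nu=\beta\alpha_0$.

Let $\varphi$ be the constructible function on $X$ whose value at $(U_p)$ is the Euler characteristic of the variety of submodules of dimension vector $\be$ with these components. For $g\in G$, put
\[
c(g,t)=\int_{Z_t}\varphi\circ gf_t\;d\chi .
\]
Then $c(g,0)=\chi(\Gr_\be(M,g\nu g^{-1}))$, and $c(g,t)=\chi(\Gr_\be(M,g\theta_tg^{-1}))$ for $t\ne0$.

Choose an algebraic Whitney stratification of $X$ such that $\varphi$ is constant on strata. The group $G$ is transitive on $X$. By Kleiman's theorem \cite{Kle}, we can therefore choose $g_0$ such that $g_0f_0$ is transverse to all strata and $c(g_0,0)$ is the generic value. For maps from a compact manifold, transversality to a Whitney stratification is an open condition. So $gf_t$ is transverse to all strata for $(g,t)$ in a ball around $(g_0,0)$.

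The preimages of the strata then form a Whitney stratification of the total space over this ball. The projection to the ball is proper, and it is a submersion on each stratum. By Thom's first isotopy lemma \cite[Part I, Section 1.5]{GM}, it is a trivial stratified fibration. Hence $c$ is constant on the ball. Fix a small $t\neq0$. The elements $g$ near $g_0$ are Zariski dense in $G$, so $g\theta_tg^{-1}$ is generic for one of them.
\end{proof}

Now let $M=\Res(N_{[\gamma]})$. Define $\theta_0v_i=v_{i'}$ for all $i$. Define $\nu_0v_{i'}=v_i$ for $i<i'$, and let $\nu_0$ vanish on the other basis vectors.

\begin{lemma}\label{lem:open}
The $\Aut_A(M)$-orbits of $\theta_0$ and $\nu_0$ are open in their $G$-conjugacy classes.
\end{lemma}

\begin{proof}
Let $\mathfrak g=\bigoplus_{p\in\Omega}\End_\CC(M_p)$. Let $\mathfrak a\subset\mathfrak g$ be the image of $\End_A(M)$, and let $\mathfrak z\subset\mathfrak g$ be the centralizer of $\theta_0$ or of $\nu_0$. Comparing tangent spaces, it suffices to prove that $\mathfrak a+\mathfrak z=\mathfrak g$.

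For ends $i,j$ at the same tip, let $E_{ij}$ send $v_i$ to $v_j$ and the other basis vectors to $0$. If $\omega_i$ ends at a tip, call that end $\bar\imath$. We claim that, modulo $\mathfrak a+\mathfrak z$:
\begin{itemize}
\item[(1)] if $i\le j$, then either $E_{ij}\equiv0$, or $E_{ij}\equiv-E_{\bar\imath\bar\jmath}$ with $\bar\imath\ge\bar\jmath$ at the same tip;
\item[(2)] if $i\ge j$, then either $E_{ij}\equiv0$, or $E_{ij}\equiv-E_{i'j'}$, where $i'\le j'$.
\end{itemize}

For (1), suppose first that $\omega_i$ and $\omega_j$ are isotopic as oriented arcs. The isomorphism $M(\omega_i)\to M(\omega_j)$ gives $E_{ij}+E_{\bar\imath\bar\jmath}\in\mathfrak a$ if they end at a tip, and $E_{ij}\in\mathfrak a$ otherwise. Reversing two parallel arcs exchanges right and left, so $\bar\imath\ge\bar\jmath$.

Suppose now that they are not isotopic, and consider the longest common initial part of their fences. The two arcs do not cross, and $\omega_i$ is on the right. So in the triangle where they separate, $\omega_i$ turns right or stops, while $\omega_j$ turns left or stops. The common part is therefore a quotient of $M(\omega_i)$ and a submodule of $M(\omega_j)$. Only its first vertex has a label in $\Omega$, since otherwise both arcs would enter the same ear and end there. Hence the composite $M(\omega_i)\to M(\omega_j)$ gives $E_{ij}\in\mathfrak a$.

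For (2), the operator $E_{ij}+E_{i'j'}$ always commutes with $\theta_0$. It commutes with $\nu_0$ if $i<i'$ and $j<j'$, or if $i>i'$ and $j>j'$. In the remaining cases, $i\ge j$ forces $i\ge i'$ and $j\le j'$. Then $E_{ij}\nu_0=0=\nu_0E_{ij}$.

Apply (1) and (2) alternately to any $E_{ij}$. The first index travels along $\gamma$, through a piece in step (1) and through a junction in step (2). It can turn back only at an endpoint of $\gamma$ at an orbifold point, and there is at most one of these. So, unless the process stops earlier with $0$, the index reaches a piece whose other end is not at a tip. There, (1) gives $0$. Thus $E_{ij}\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cc}]
Let $N=N_{[\gamma]}$. The equality $\bg_N=\bg_{[\gamma]}$ is Theorem \ref{thm:det}(ii).

The varieties $\Gr_\be(M,\theta)$ and $\Gr_\be(M,\nu)$ depend only on the $\Aut_A(M)$-orbits of $\theta$ and $\nu$. The involution $\theta_0$ is an isometry, so it is an orthogonal balanced decomposition. By Lemma \ref{lem:open}, its orbit contains a dense open set of the orthogonal balanced decompositions, and also a dense open set of all balanced decompositions. Likewise, $\nu_0$ is generic. Lemma \ref{lem:degen} now gives
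\[
\chi_\be(N)=\chi(\Gr_\be(M,\theta_0))=\chi(\Gr_\be(M,\nu_0)).
\]

Add to $Q$ a vertex $\pi_p$ and arrows $p\to\pi_p\to p$ for each $p\in\Omega$. Extend $M$ by placing $\nu_0M_p$ at $\pi_p$, with the maps $\nu_0$ and the inclusion. By \eqref{eq:junction}, this is the string module of the fence of $\gamma$. The variety $\Gr_\be(M,\nu_0)$ is the disjoint union of its quiver Grassmannians with dimension vector $\be$ on $Q$ and arbitrary dimensions at the $\pi_p$.

The Euler characteristic of a quiver Grassmannian of a string module is the number of successor-closed subsets of the string with the given dimension vector \cite{CI,Hau}. By Proposition \ref{prop:unfold}, we conclude that $F_N=F_{[\gamma]}$.
\end{proof}

\end{document}
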